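\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Energy landscape of the kagome antiferromagnet:\\
Scaling of the exact minimax barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the barriers between coplanar ground states of the kagome Heisenberg antiferromagnet grow with the number of spins $N$. The barrier between two states is set by the hardest weathervane-loop rotation on the best path joining them. It has been computed on small clusters and bounded from above by random walks on large ones. We prove that, for two random states of the zero-winding sector, the exact barrier is of order $\sqrt{\ln N}$ and has a Gaussian tail, while the largest barrier in the sector is of order $\sqrt N$. The upper and lower bounds match up to constants, and they hold both for the loop length and for the total harmonic zero-point energy. The upper bounds follow from an Euler-characteristic sum rule that guarantees a short loop leading toward the $\sqrt3\times\sqrt3$ state. The lower bounds come from rare frozen patches. Thus every fixed barrier threshold breaks the sector into exponentially many basins, but a threshold of order $\sqrt{\ln N}$ merges almost all of its states into one.
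\end{abstract}

\maketitle

\section{Introduction}

Local constraints in a frustrated magnet can leave exponentially many ground states while making it difficult to pass from one to another. The kagome Heisenberg antiferromagnet is a standard example. Fluctuations favor its coplanar states~\cite{Chalker,Harris}, which are equivalent to three-colorings and form a critical ensemble with a two-component height function~\cite{Baxter,Huse,Kondev}. The elementary transitions are rotations of two-color weathervane loops. They cost no classical energy, but they cross a zero-point barrier that tends to grow with the length of the loop~\cite{Delft,Ralko}.

The resulting dynamics is slow and heterogeneous. Simulations show frozen clusters and several relaxation times~\cite{Canals,Cepas2014}. Enumerations indicate that six-spin loops split the manifold into exponentially many components, and the same is expected for any finite cutoff on the loop length~\cite{Canals,LeePal}. When loops of all lengths are allowed, connectivity is a question of Kempe equivalence, for which topological criteria and invariants are known~\cite{Fisk,Mohar,Akhmetiev}. These results do not determine how long the loops on a connecting path must be.

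Le, Lee, and Chern recently posed this question in terms of disconnectivity graphs~\cite{Le}. They computed exact minimax barriers for up to $81$ spins and found a dominant six-spin scale. For large lattices they recorded the loop lengths $\ell$ along random walks, obtaining a distribution $P(\ell)\sim\ell^{-1.28}$ and mergers that involve hundreds or thousands of spins. As they point out, a sampled path gives only an upper bound on the minimax value, and loop length is only a proxy for energy. The size of the true barriers in a large system was therefore left open.

Here we find their order of growth in the zero-winding sector, which consists of the states reachable from $\sqrt3\times\sqrt3$ order by nonwinding loops. Let $\Delta$ be the exact minimax barrier between two random states of this sector, measured either by loop length or by total zero-point energy. We prove that
\begin{equation}
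1-Ne^{-c_1x^2}\le\Pr(\Delta\le x)\le\exp\!\big(-Ne^{-c_2x^2}\big)
\label{eq:main}
\end{equation}
for all $x$ between a constant and a constant times $\sqrt N$. The typical barrier is therefore of order $\sqrt{\ln N}$. In Sec.~\ref{sec:exact} we bound the barrier of a single loop, construct paths made of short loops, and identify an obstruction to such paths. In Sec.~\ref{sec:stat} we apply these results to random states and compare with the sampled landscape. Section~\ref{sec:conclusions} contains our conclusions.

\section{Exact Barriers and Connecting Paths}
\label{sec:exact}

We consider spins of length $S$ with the Hamiltonian
\begin{equation}
\mathcal H=J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j,\qquad J>0,
\end{equation}
on a periodic $L\times L$ kagome lattice, where $N=3L^2$ and $L$ is a multiple of three. We work on the triangular lattice of hexagon centers. Its \emph{edges} are the kagome sites and its \emph{faces} are the kagome triangles. A coplanar state colors the edges with $1,2,3$ so that every face has all three colors. We write $B_r(y)$ for the hexagonal ball of graph radius $r$ about a vertex $y$, and $\partial B_r$ for its boundary cycle of length $6r$. Balls on the torus always have $r\le L/3$.

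A loop $\gamma$ of length $\ell$ is a closed chain of $\ell$ faces joined along edges of two alternating colors. Rotating its spins about the direction of the third color, from $\theta=0$ to $\pi$, exchanges the two colors. We call this a flip. If $\mathcal E(\theta)$ is the total harmonic zero-point energy, the barrier of the flip in units of $JS$ is
\begin{equation}
U(\gamma)=\max_\theta\,[\mathcal E(\theta)-\mathcal E(0)]/JS .
\end{equation}
The two minimax barriers are
\begin{equation}
\begin{split}
\ell_{C_1\to C_2}&=\min_\Gamma\max_{\gamma\in\Gamma}\ell(\gamma),\\
U_{C_1\to C_2}&=\min_\Gamma\max_{\gamma\in\Gamma}U(\gamma),
\end{split}
\label{eq:minimax}
\end{equation}
where $\Gamma$ runs over all sequences of flips from $C_1$ to $C_2$, including flips of winding loops. These are the barriers of Ref.~\cite{Le}, except that we measure the energy from its coplanar value and do not divide by $N$.

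We first relate $U(\gamma)$ to the geometry of the loop. Length alone cannot give a lower bound, since a loop through every face produces a global rotation. Call an edge a \emph{hinge} if exactly one of its two faces belongs to $\gamma$. Hinges carry the third color, so their number $b$ is at most $\ell$. The following bound uses the cusp of $\mathcal E(\theta)$ at $\theta=0$, which is known from Ref.~\cite{Delft}.

\begin{lemma}\label{lem:energy}
For every loop in every coloring,
\begin{equation}
b/650\le U(\gamma)\le 3b .
\end{equation}
\end{lemma}

\begin{proof}
Up to a constant, $\mathcal H$ is $J/2$ times the sum of the squared total spins of the faces. Let $x_i,y_i$ be the canonically conjugate deviations of spin $i$ in and out of the spin plane of its up face. The deviations relative to its down face are
\[
x'=\cos\Theta\,x+\sin\Theta\,y,\qquad y'=-\sin\Theta\,x+\cos\Theta\,y .
\]
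Here $\Theta=\operatorname{diag}(\xi_i\theta)$, with $\xi_i=\pm1$ on hinges and $\xi_i=0$ elsewhere, because all faces of the loop rotate together.

Let $P$ and $Q$ be the orthogonal projections on $\mathbb R^N$ that average over up and down faces, and put $\bar P=1-P$, $\bar Q=1-Q$. The harmonic Hamiltonian is $\frac12JS(|A|^2+|A'|^2)$, where
\[
A=\sqrt{\tfrac32}\,\bar Px+\sqrt3\,Py,\qquad
A'=\sqrt{\tfrac32}\,\bar Qx'+\sqrt3\,Qy' .
\]
The components of $A$ commute with one another, as do those of $A'$, and $[A_i,A'_j]=iD_{ij}$ with
\begin{equation}
\begin{split}
D(\theta)={}&\tfrac32\bar P\sin\Theta\,\bar Q+3P\sin\Theta\,Q\\
&+\tfrac3{\sqrt2}\big(\bar P\cos\Theta\,Q-P\cos\Theta\,\bar Q\big).
\end{split}
\label{eq:D}
\end{equation}
A singular-value decomposition of $D$ gives independent oscillators. Hence $\mathcal E=\frac12JS\|D\|_1+\text{const}$, where $\|\cdot\|_1$ is the sum of the singular values.

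The diagonal entries of $P$ and $Q$ equal $1/3$. Each hinge therefore contributes to $D(\theta)-D(0)$ two rank-one terms of norm $|\sin\theta|$ and two of norm $1-\cos\theta$. The triangle inequality gives $U\le3b$.

For the lower bound, let $O$ be the polar factor of $D(0)=\frac3{\sqrt2}(Q-P)$, taken to vanish on the kernel. Like $D(0)$, it maps the range of $Q$ into that of $\bar P$, and the range of $\bar Q$ into that of $P$. It thus has zero overlap with the sine terms in Eq.~\eqref{eq:D}, and
\[
\Tr O^TD(\theta)\ge\|D(0)\|_1-2b(1-\cos\theta).
\]

Orient all edges counterclockwise around the up faces, and let $G$ be the signed edge--vertex incidence matrix. Then $PG=QG=0$. Also $\|G\|^2\le9$, since $G^TG$ is the triangular-lattice Laplacian. Define a symmetric matrix $T$ by $T_{vv'}=-\xi_i$ if $vv'$ is the edge $i$, and zero otherwise. At most three edges of one color meet at a vertex, so $\|T\|\le3$.

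The matrix $W=GTG^T/27$ has norm at most one and is supported on the kernel of $D(0)$, so $\|O+W\|\le1$. Its diagonal is $W_{ii}=2\xi_i/27$, and it overlaps only the first term of Eq.~\eqref{eq:D}. From $\|D\|_1\ge\Tr(O+W)^TD$ we obtain
\[
\|D(\theta)\|_1-\|D(0)\|_1\ge b\left[\tfrac19\sin\theta-2(1-\cos\theta)\right].
\]
At $\theta=1/18$ the bracket exceeds $1/325$.
\end{proof}

To construct paths we use the height representation~\cite{Huse,Kondev}, which can be viewed as a folding of the triangular lattice~\cite{Guitter}. With the edges oriented as above, let $h$ increase by $(0,1,-1)$, $(-1,0,1)$, or $(1,-1,0)$ along an edge of color $1$, $2$, or $3$. The heights lie in the triangular lattice
\[
\Lambda=\{z\in\mathbb Z^3:z_1+z_2+z_3=0\},
\]
and neighboring heights are at Euclidean distance $\sqrt2$. The \emph{zero-winding sector} $\Omega_0$ is the set of colorings whose height is single valued on the torus.

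Give each vertex a type modulo three that increases by one along oriented edges, and give $z\in\Lambda$ the type $z_2-z_1$. We always choose the additive constant so that $h$ preserves types. Height functions are then exactly the maps into $\Lambda$ that preserve types and adjacency. A loop avoiding color $k$ is a level line of $h_k$. Flipping it translates the heights on its higher side, relative to its lower side, by $-\beta_k$, where $\beta_k=3e_k-(1,1,1)$ and $e_k$ are the unit vectors of $\mathbb Z^3$. In particular, nonwinding flips preserve $\Omega_0$.

Choose a \emph{reference} $a\in\mathbb Z^3$ with $\sum_ka_k=-1$, and put $u=h-a$. Then $\sum_ku_k=1$ and $|u|\ge1$. We call a vertex \emph{flat} if $|u|=1$, that is, if $u\in\{e_1,e_2,e_3\}$. The height of a flat vertex is determined by its type, and the everywhere flat state is a $\sqrt3\times\sqrt3$ state. The nonflat vertices are covered by the \emph{excess sets}
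\begin{equation}
X_{k,j}=\begin{cases}\{v:u_k(v)>j\},&j\ge1,\\ \{v:u_k(v)\le j\},&j\le-1,\end{cases}
\end{equation}
to which we assign weights $w(X_{k,j})=|6j+1|$.

For a vertex set $X$ and a set of faces $F$, let $n_i$ count the faces of $F$ with exactly $i$ vertices in $X$. Put $p_F(X)=n_1+n_2$ and $\nu_F(X)=n_1-n_2$, omitting $F$ when it contains all faces. Our paths rest on the sum rule
\begin{equation}
\sum_Xp_F(X)\le\sum_Xw(X)\,\nu_F(X),
\label{eq:sumrule}
\end{equation}
in which $X$ runs over all excess sets.

It suffices to check Eq.~\eqref{eq:sumrule} for one face. Let $m_k$ be the minimum of $u_k$ on the face. Its three values of $u$ are either $m+e_i$, with $\sum_km_k=0$, or $m+(1,1,1)-e_i$, with $\sum_km_k=-1$. Set $\eta=1$ in the first case and $\eta=-1$ in the second. The set $X_{k,j}$ cuts the face exactly when $j=m_k$, and then $w\nu_F=\eta(6m_k+1)$. If $n$ of the $m_k$ are nonzero, the left side of Eq.~\eqref{eq:sumrule} is $n$. The right side is $n$ for $\eta=1$ and $6-n\ge n$ for $\eta=-1$, as required.

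The left side of the sum rule is a total perimeter, whereas the right side is topological. Let $\chi(Y)$ be the Euler characteristic of the complex of vertices, edges, and faces spanned by $Y$. Sharing each vertex among six faces and each edge among two gives
\begin{equation}
\nu(Y)=6\chi(Y).
\label{eq:euler}
\end{equation}
A connected $Y$ has $\chi\le1$, with equality exactly when a thin neighborhood of its complex is a disk.

We call a component $Y$ of $X_{k,j}$ with $\chi(Y)=1$ an \emph{island}. It is bounded by a single nonwinding loop of length $p(Y)$. Flipping this loop adds $-\sgn(j)\beta_k$ to $u$ on $Y$ and changes no other height. At each vertex of $Y$, the change in $|u|^2$ is $8-6u_k$ for $j\ge1$ and $4+6u_k$ for $j\le-1$. Both are negative, so every sequence of island flips terminates.

\begin{proposition}\label{prop:global}
A state of $\Omega_0$ with $|h-a|\le R$ everywhere is connected to the flat state by nonwinding loops of length at most $36R$. Consequently, for all $C_1,C_2\in\Omega_0$,
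\begin{equation}
\ell_{C_1\to C_2}\le72L,\qquad U_{C_1\to C_2}\le216L .
\label{eq:worst}
\end{equation}
\end{proposition}

\begin{proof}
Equations~\eqref{eq:sumrule} and \eqref{eq:euler} give $\sum_Y[6w\chi(Y)-p(Y)]\ge0$, where $Y$ runs over the components of all excess sets. A component equal to the whole torus contributes zero. All others have $p>0$, and at least one of these exists unless the state is flat. Hence some component satisfies $0<p\le6w\chi$. It is an island with $p\le6w\le36R$. Flip it and repeat until the state is flat.

For Eq.~\eqref{eq:worst}, normalize both heights to be flat at one vertex with respect to the same $a$. Then $|h-a|\le1+\sqrt2L\le2L$. The energy bound follows from Lemma~\ref{lem:energy}.
\end{proof}

This bound involves the range of the height over the whole sample. To replace it by a local range, we localize the sum rule and use a differential inequality of the kind familiar from density estimates for minimal surfaces. Set $K=10^8$; we make no attempt to optimize constants.

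\begin{lemma}\label{lem:local}
Let $R\ge1$ be an integer, let $M=KR$, and suppose that $|u|\le R$ on $B_{2M}$. As long as $B_{2M-1}$ contains an island with $p\le12w$, flip the first such island in a fixed ordering. This procedure uses loops of length at most $72R$ and makes $B_M$ flat.
\end{lemma}

\begin{proof}
The length bound follows from $w\le6R$. In the final state, let $V(r)$ and $d(r)$ count the nonflat vertices of $B_r$ and $\partial B_r$. We claim that, for $M\le r\le2M$,
\begin{equation}
V(r)\le756\,d(r)\min\{R,d(r)\}.
\label{eq:iso}
\end{equation}

Let $F$ be the set of faces of $B_r$. Every boundary vertex lies in at least three outside faces. Their total contribution to $\nu(X\cap B_r)$ is therefore at least three times the number of vertices minus the number of edges of $X\cap\partial B_r$, which is nonnegative. Thus $\nu_F(X)\le6\chi(X\cap B_r)$.

A component of $X\cap B_r$ that avoids $\partial B_r$ satisfies $6w\chi\le p/2$, because the procedure has stopped. Every other component has $\chi\le1$. If $I(X)$ is the number of components of $X\cap\partial B_r$, Eq.~\eqref{eq:sumrule} gives $\sum_Xp_F(X)\le12\sum_Xw(X)I(X)$. Each nonflat vertex lies in a face of $F$ that is cut by an excess set, so
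\[
V(r)\le36\sum_Xw(X)I(X).
\]

If $\partial B_r$ has a flat vertex, then $-d\le u_k\le d+1$ on $\partial B_r$. Otherwise $d=6r\ge R$. In both cases, each $X_{k,j}$ meeting $\partial B_r$ has $|j|\le\min\{R,d\}$, and so $w\le7\min\{R,d\}$. Going around $\partial B_r$, we enter each proper arc of an excess set by a step onto a nonflat vertex, and one step enters at most two such sets. There are thus at most $2d$ proper arcs. At most $3R$ excess sets contain the entire boundary, and they occur only when $d=6r\ge3R$. Hence $\sum_XI(X)\le3d$, which proves Eq.~\eqref{eq:iso}.

Suppose that $V(M)>0$. For $M<r\le2M$ we then have
\[
\sqrt{V(r)}-\sqrt{V(r-1)}\ge\frac{d(r)}{2\sqrt{V(r)}}\ge\frac1{2\sqrt{756}},
\]
so $V(2M)\ge M^2/3024$. But Eq.~\eqref{eq:iso} also gives $V(2M)\le9072MR$. This is a contradiction, since $K>3024\times9072$.
\end{proof}

We will combine these local operations by means of a covering. There is an absolute integer $n_0$ such that, for every integer $1\le t\le L/12$, the torus is covered by balls $B_t(y)$ whose centers fall into $n_0$ classes, with the balls $B_{4t}(y)$ disjoint within each class. To see this, take a maximal set of centers at mutual distances greater than $t$. By comparing areas, each center has a bounded number of others within distance $8t$, so the classes can be assigned greedily.

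To \emph{flatten} a vertex set $Y$, take the covering with $t=M$ and apply Lemma~\ref{lem:local}, class by class, at all centers within distance $M$ of $Y$. This requires $|u|\le R$ only within distance $3M$ of $Y$, and it alters only vertices at distance less than $3M$. No value of $|u|$ increases, so flat vertices stay flat and all of $Y$ is flat at the end. The final height at a vertex depends only on the initial heights within distance $4n_0M$.

Let $\kappa=108n_0^3K$. We call a state of $\Omega_0$ \emph{$\delta$-regular} if $|h(v)-h(v')|\le\delta$ whenever $v$ and $v'$ are at distance at most $\kappa\delta$.

\begin{proposition}\label{prop:regular}
Let $\delta\ge2$ be an integer with $12\kappa\delta\le L$. Any two $\delta$-regular states are connected by nonwinding loops of length at most $648n_0\delta$.
\end{proposition}

\begin{proof}
Put $R=9n_0\delta$, $M=KR$, and $t=4n_0^2M$, so that $3t=\kappa\delta$. Let $g$ be any convex combination of the two height functions. For each center $y$ of the covering at scale $t$, choose a reference $a_y$ with $|a_y-g(y)|\le2$. Regularity gives $|a_y-g|\le2\delta$ on $B_{3t}(y)$.

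A \emph{sweep} toward $g$ flattens the balls $B_{2t}(y)$, class by class, each with its own reference $a_y$. The operations of one class take place in the disjoint balls $B_{3t}(y)$. We apply the sweep to an arbitrary height function with $|h-g|\le5n_0\delta$.

Flattening never increases $|h-a_y|$, so one class increases $|h-g|$ at any vertex by at most $4\delta$. The hypothesis $|h-a_y|\le R$ therefore holds at every stage. Moreover, each vertex is made flat by some class, and at that moment $|h-g|\le1+2\delta$ there. Hence the output satisfies $|h-g|\le4n_0\delta$.

The output is also independent of the input. Just after the class containing $y$, the runs from two different inputs agree on $B_{2t}(y)$, since both are flat there. Each later class reduces the radius of agreement by at most $4n_0M$. At the end the runs agree on every $B_t(y)$, and these balls cover the torus. Denote the common output by $h_g$.

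If $|g-g'|\le n_0\delta$ everywhere, then $h_g$ is an admissible input for the sweep toward $g'$, which takes it to $h_{g'}$. Moving $g$ in such steps from the first height function $h^{(1)}$ to the second $h^{(2)}$ connects $h^{(1)}$ to $h_{h^{(2)}}$. One sweep also connects $h^{(2)}$ to this state, and flips are reversible. All loops used have length at most $72R=648n_0\delta$.
\end{proof}

The obstruction to short loops comes from $\mathbf q=0$ order, in which the color of an edge depends only on its direction. Frozen clusters of this kind were discussed by C\'epas and Canals~\cite{Canals}. We need a version in terms of hinges.

\begin{lemma}\label{lem:frozen}
A flip with $b\le s$ cannot change whether a given ball $B_s$ carries a $\mathbf q=0$ pattern.
\end{lemma}

\begin{proof}
The hinges form the boundary of a set of faces, so an even number of them meet at each vertex. They all have the same color. If $B_s$ carries a $\mathbf q=0$ pattern, a hinge in its interior must therefore continue along a straight chord of the ball. Every such chord has at least $s+1$ edges. Thus, for $b\le s$, the loop contains all faces of $B_s$ or none of them, and the flip at most permutes the colors of the pattern. The reverse flip has the same hinges.
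\end{proof}

\section{Statistics of the Landscape and Scaling of the Barriers}
\label{sec:stat}

We now draw states uniformly from $\Omega_0$. Below, $c$ denotes positive constants that are independent of $L$ and may change from line to line.

\begin{theorem}
There are positive constants $c_1,c_2,c_3,x_0$ with the following property. Let $C_1,C_2$ be independent uniform states of $\Omega_0$, and let $\Delta$ be either $\ell_{C_1\to C_2}$ or $U_{C_1\to C_2}$. Then Eq.~\eqref{eq:main} holds for $x_0\le x\le c_3L$. Its upper bound also holds for each fixed $C_2$.
\end{theorem}

The main remaining task is to show that a height difference of order $r$ across a distance $r$ has probability at most $e^{-cr^2}$. We begin by bounding the probability of a single pattern. The reflection
\[
z\mapsto z-(z_k-j)\beta_k
\]
is an isometry of $\Lambda$ that preserves types and fixes the line $z_k=j$. Applying it on any union of components of $\{h_k\ne j\}$ therefore gives another height function, with the same set $\{h_k=j\}$. Such cluster reflections are standard for scalar surfaces~\cite{Evertz}.

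\begin{lemma}\label{lem:pattern}
Let $Z_r$ be the number of colorings of $B_r$. Each of them has probability at most $3^{6r}/Z_r$ in $\Omega_0$.
\end{lemma}

\begin{proof}
Consider the height functions on the torus, or on a ball, with prescribed values on a nonempty set $Y$. We first show that their number is largest when the prescribed values are flat. If they are not flat, then $u_k<0$ somewhere on $Y$ for some $k$. Reflect in the line $u_k=0$ every component of $\{u_k\ne0\}$ that contains a vertex of $Y$ with $u_k<0$. The new values on $Y$ depend only on the prescribed ones. The map is injective, since reflecting the components of the same vertices undoes it. Each reflected vertex has $|u|^2$ changed by $2u_k<0$, so finitely many such steps make $Y$ flat.

Let $Z_r^0$ count the height functions on $B_r$ that are flat on $\partial B_r$. Taking $Y=\partial B_r$ in the ball gives $Z_r\le3^{6r}Z_r^0$. Taking $Y=B_r$ in the torus shows that no pattern is more probable than the flat one. The flat pattern has probability at most $1/Z_r^0$, because it can be replaced by any of the $Z_r^0$ fillings without leaving $\Omega_0$.
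\end{proof}

To count steep patterns we use the thermodynamic formalism for colorings of the infinite lattice, which form a shift of finite type. Let $\sigma(\mu)$ be the entropy per vertex of a translation-invariant or periodic measure, and let $\sigma_*$ be its maximum. We call $\mu$ \emph{maximal} if $\sigma(\mu)=\sigma_*$. The following facts are standard~\cite{Ruelle,Meyerovitch}.

(i) The translation-invariant maximal measures form a compact set, and almost all their ergodic components are maximal.

(ii) Under a maximal measure, given the colors outside a finite set, all allowed fillings of that set are equally likely. This is the Lanford--Ruelle theorem; for a periodic measure it is applied with an enlarged unit cell.

(iii) For a local function $f$, weight each pattern on $B_r$ that extends to the plane by $\exp[\lambda\sum_vf(v)]$, where $f(v)$ is the translate of $f$ to $v$. The logarithm of the total weight, per vertex, converges to a pressure $\Pi(\lambda)$. It satisfies $\Pi(0)=\sigma_*$, and its right derivative at zero is the largest mean of $f$ over translation-invariant maximal measures.

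The next argument adapts the use of mirror copies in reflection positivity~\cite{FILS}.

\begin{lemma}\label{lem:tilt}
Under an ergodic translation-invariant maximal measure $\mu$, the ratio $\max_{v\in B_n(0)}|h(v)-h(0)|/n$ tends to zero in probability.
\end{lemma}

\begin{proof}
The rescaled heights $[h(n\,\cdot)-h(0)]/n$ are uniformly Lipschitz, and by the ergodic theorem their gradients converge weakly to a constant. They therefore converge uniformly on bounded sets, in probability, to a deterministic linear map. Suppose that its $k$th component is nonzero.

Divide $B_n(0)$ into six triangles of side $n$ meeting at the origin. Call a triangle \emph{good} if, with probability greater than $11/12$, $h_k(0)$ exceeds all values of $h_k$ on its far side. A nonzero linear function is negative in two consecutive lattice directions. Hence one triangle is good when $n$ is large.

We now fold the measure. Given a periodic maximal measure, choose a lattice line through the origin and one of its sides. On that side take a strip at least $n$ rows wide, whose two boundary lines differ by a period. Tile the plane by successive mirror images of the strip. Give each image the mirrored law of the strip, and join the images as a Markov chain, conditionally independently given the colors on their common lines.

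The new measure is periodic. If $\mathsf H$ denotes entropy per unit length along the line, then $j$ consecutive strips have entropy
\[
j\,\mathsf H(\text{strip})-(j-1)\,\mathsf H(\text{line}).
\]
Under the original measure, $j$ consecutive translates of the strip have at most this entropy, since conditioning on more information can only lower it. So the new measure is again maximal.

Reflection in a lattice line preserves the edge orientations and hence carries height differences to height differences. Folding thus keeps the laws of the three triangles on the chosen side and mirrors them onto the other three. Three suitably chosen folds increase the number of consecutive good triangles from one to two, four, and six. Under the resulting maximal measure,
\[
\Pr\big[h_k(0)>\max\nolimits_{\partial B_n}h_k\big]>\tfrac12 .
\]
On this event, let $j=\max_{\partial B_n}h_k$ and reflect the component of the origin in $\{h_k\ne j\}$. This maps the event injectively into its complement and changes colors only in the interior of $B_n$. By (ii) the probability is at most $1/2$, a contradiction.
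\end{proof}

Call $B_r(y)$ \emph{$\varepsilon$-steep} if $|h(v)-h(y)|>\varepsilon r$ for some $v\in B_r(y)$.

\begin{lemma}\label{lem:steep}
For $\varepsilon,\zeta\in(0,1]$ there are $c>0$ and $r_0$ such that the following holds in $\Omega_0$. Let $r\ge r_0$, and let $B_{4r}(y_i)$ be disjoint balls inside a ball $B_\rho$. The probability that at least $\zeta\rho^2/r^2$ of the balls $B_r(y_i)$ are $\varepsilon$-steep is at most $e^{-c\rho^2}$.
\end{lemma}

\begin{proof}
Let $\mathbf t_1,\mathbf t_2$ be the primitive lattice vectors, and set
\[
f_n(v)=\frac1n\sum_{i=1}^2|h(v+n\mathbf t_i)-h(v)| .
\]
On the translation-invariant maximal measures, the mean of $f_n$ is continuous, and it is nonincreasing along $n=1,2,4,\dots$ by the triangle inequality. It tends to zero by (i) and Lemma~\ref{lem:tilt}. Dini's theorem makes the convergence uniform. We can thus fix $n$ so that the largest of these means is below $\vartheta=\zeta\varepsilon^2/512$. By (iii), $\Pi(\lambda)-\lambda\vartheta<\sigma_*$ for some $\lambda>0$.

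Suppose that $B_r(y)$ is $\varepsilon$-steep and $\varepsilon r\ge24n$. Join $y$ to the vertex $v$ in the definition by two segments parallel to $\mathbf t_1$ and $\mathbf t_2$, each of length at most $r$. Across one of them the height changes by more than $\varepsilon r/2$. Translate that segment by $0,1,\dots,\lfloor\varepsilon r/16\rfloor$ steps in the other direction. Across each translate the height still changes by more than $\varepsilon r/4$.

Divide a translate into steps of length $n$, losing at most $2\sqrt2n$ of the height change at its ends. Averaging over the $n$ possible offsets shows that the sum of $f_n$ along it is at least $\varepsilon r/8$. Therefore
\[
\sum_{v\in B_{3r}(y)}f_n(v)\ge\frac{\varepsilon^2r^2}{128}.
\]

Since $|B_\rho|\le4\rho^2$, the event in the lemma forces the sum of $f_n$ over $B_\rho$ to be at least $\vartheta|B_\rho|$. Patterns on the torus extend periodically to the plane. By (iii), the number that realize the event is at most
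\[
\exp\{[\Pi(\lambda)-\lambda\vartheta+o(1)]\,|B_\rho|\}.
\]
By Lemma~\ref{lem:pattern}, each has probability at most $\exp\{-[\sigma_*-o(1)]|B_\rho|\}$. The error terms vanish as $\rho\to\infty$ and do not depend on $L$.
\end{proof}

\begin{proof}[Proof of the theorem]
For the first inequality in Eq.~\eqref{eq:main}, put $\delta=\lfloor x/(1944n_0)\rfloor$. If both states are $\delta$-regular, Proposition~\ref{prop:regular} and Lemma~\ref{lem:energy} give $\Delta\le x$. A state that is not $\delta$-regular contains a $(1/\kappa)$-steep ball of radius $r=\kappa\delta$. Apply Lemma~\ref{lem:steep} to a single ball, with $\rho=4r$ and $\zeta=1/16$, and sum over the centers and the two states. For $x_0$ large and $c_3$ small, this gives
\[
\Pr(\Delta>x)\le2L^2e^{-c\delta^2}\le Ne^{-c_1x^2}.
\]

For the second inequality, fix $C_2$ and put
\[
s=\lceil650x\rceil,\quad R=4s,\quad M=KR,\quad r=7M .
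\]
If $\Delta\le x$, then by Lemma~\ref{lem:energy} and $b\le\ell$ there is a connecting path with $b\le s$ throughout. By Lemma~\ref{lem:frozen}, $C_1$ and $C_2$ must then carry $\mathbf q=0$ patterns on exactly the same balls of radius $s$.

Call $B_r(y)$ \emph{free} if its boundary colors admit one filling that is $\sqrt3\times\sqrt3$ on $B_s(y)$ and another that is $\mathbf q=0$ there. We claim that a ball that is not $\varepsilon$-steep, with $\varepsilon=1/(14K)$, is free. Choose $a$ so that $y$ is flat. Then $|h-a|\le1+R/2\le R$ on $B_r$, and flattening $B_{4M}$ gives the first filling.

For the second, place a $\mathbf q=0$ pattern on a lattice triangle of side $3s$ containing $B_s$, with $y$ flat. Extend it to the plane by repeated reflection in the sides of the triangle. Its height $h'$ satisfies $|h'-a|\le1+2\sqrt2s\le R$. Flattening $\partial B_{4M}$ in $h'$ leaves $B_s$ untouched. We can then paste its restriction to $B_{4M}$ into the first filling, which proves the claim.

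For small $c_3$ we can place $n_B\ge cN/r^2$ disjoint balls $B_{4r}(y_i)$ inside $B_{\lfloor L/3\rfloor}$. By Lemma~\ref{lem:steep}, at least half of the $B_r(y_i)$ are free in $C_1$, except with probability $e^{-cN}$. Condition on the colors of all edges not interior to these balls. The fillings are then independent and uniform, since none affects the winding. A ball has at most $12r^2$ edges, so each filling has probability at least $p_0=3^{-12r^2}$.

In every free ball, $C_1$ therefore differs from $C_2$ in the presence of a central $\mathbf q=0$ patch with probability at least $p_0$. With $z=\exp(-p_0n_B/2)$, we obtain
\[
\Pr(\Delta\le x)\le z+e^{-cN}(1-z).
\]
For large $x_0$ we have $e^{-cN}\le z/2$, and the right side is at most $z(3-z)/2\le\sqrt z$. Since $r$ is at most a constant times $x$, this is at most $\exp(-Ne^{-c_2x^2})$.
\end{proof}

We can now describe the exact counterparts of the three scales identified in Ref.~\cite{Le}. The first is the six-spin peak. Let $P_{\rm ex}(\ell)$ be the fraction of the $|\Omega_0|-1$ binary mergers that occur at height $\ell$ in the exact length-based disconnectivity graph of $\Omega_0$. For large $N$,
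\begin{equation}
P_{\rm ex}(6)\ge1-e^{-cN}.
\label{eq:six}
\end{equation}

To see this, use the last construction with a fixed large $s$. Each free ball has a six-spin loop at its center with conditional probability at least $p_0$. By the Chernoff bound, all but a fraction $e^{-cN}$ of the states contain at least $cN$ disjoint six-spin loops. Such a state lies in a six-spin basin with at least $2^{cN}$ members. The number of basins is the sum, over states, of the inverse basin size, so it is at most $(e^{-cN}+2^{-cN})|\Omega_0|$. The number of mergers above $\ell=6$ is one less than the number of basins, which gives Eq.~\eqref{eq:six}. This confirms, in $\Omega_0$, the expectation of Ref.~\cite{Le} that the exact peak is sharper than the sampled one.

The second scale is that of collective nonwinding rearrangements. The theorem with fixed $C_2$ shows that, at any fixed threshold, every basin contains an exponentially small fraction of $\Omega_0$. This proves the fragmentation at all finite loop lengths anticipated in Ref.~\cite{LeePal}. The basins merge on a slowly growing scale: for any $\epsilon>0$, with probability tending to one,
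\begin{equation}
\frac{1-\epsilon}{\sqrt{c_2}}\sqrt{\ln N}\le\Delta\le\frac{1+\epsilon}{\sqrt{c_1}}\sqrt{\ln N}.
\label{eq:typical}
\end{equation}
Above this window the tail is Gaussian. For $\sqrt{2\ln N/c_1}\le x\le c_3L$ and large $N$, Eq.~\eqref{eq:main} gives
\begin{equation}
e^{-c_2x^2}\le\Pr(\Delta>x)\le e^{-c_1x^2/2}.
\label{eq:tail}
\end{equation}

These results are compatible with the algebraic distribution measured in Ref.~\cite{Le}, which describes the loops that a random walk encounters. Equations~\eqref{eq:typical} and \eqref{eq:tail} show that the long loops in that distribution can almost always be avoided. In particular, almost no pair of states in $\Omega_0$ requires a loop whose length is a positive power of $N$.

The third scale is the linear size of the system. A winding loop crosses at least $L$ rows and visits at least two faces in each, so changing the winding numbers requires $\ell\ge2L$. The same order already occurs without any change of winding. At $x=c_3L$ the theorem gives $\Pr(\Delta>x)>0$. Together with Eq.~\eqref{eq:worst}, this shows that the largest barrier between states of $\Omega_0$ is of order $\sqrt N$, in both length and energy.

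\section{Conclusions}
\label{sec:conclusions}

We have determined the order of the exact minimax barriers in the zero-winding sector of the coplanar kagome antiferromagnet. Six-spin loops account for all but an exponentially small fraction of the mergers in the length-based disconnectivity graph. Two typical states are nevertheless separated by a barrier of order $\sqrt{\ln N}$, and the most widely separated states by one of order $\sqrt N$. The typical scale arises because a frozen patch of radius $s$ costs an entropy of order $s^2$ and imposes a barrier of order $s$. The sum rule and its local form show that no other obstruction is of higher order. The same laws hold for the zero-point energy, because the barrier of each loop is comparable to its number of hinges.

The constants in our asymptotic bounds are far too crude to give numerical predictions for a $60\times60$ lattice, although the explicit bound $36R$ and the associated path apply at any size. We have not proved the probability law in sectors of nonzero winding, which the random walks of Ref.~\cite{Le} also visit. As in that work, the barriers refer to successive single-loop rotations at harmonic order. Converting them into relaxation times would also require control of the number and lengths of the connecting paths.

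\end{document}
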